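\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title[Stochastic completeness of sparse graphs]{Stochastic completeness of
sparse graphs and the Denjoy--Carleman condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which bounds on the volume of combinatorial balls force a
tree, a planar graph, or any graph of bounded edge density to be stochastically
complete. They are the sequences satisfying the Denjoy--Carleman condition for
quasi-analyticity. We also find the exact condition when $n$ vertices span
$O(n^{1+\theta})$ edges, and for graphs without cycles of length four. No
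symmetry and no bound on the degrees is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

On a connected, locally finite graph, the physical Laplacian
$$\Delta f(x)=\sum_{y\sim x}(f(x)-f(y))$$
generates the random walk which crosses each edge at its current position at
rate one. The graph is stochastically complete if this walk almost surely makes
finitely many jumps in finite time. The geometric study of this property was
begun by Wojciechowski \cite{W1,W2} and Weber \cite{Weber}, and was carried over
to weighted graphs by Keller and Lenz \cite{KL}.

A basic problem is to decide completeness from the size of the balls $B_r$ in
the graph distance. Two families of examples, both due to Wojciechowski, behave
very differently. A spherically symmetric tree with branching numbers $d_r$ is
incomplete exactly when $\sum 1/d_r<\infty$, and so needs more than factorial
growth to be incomplete \cite{W1}. If consecutive spheres are joined by complete
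bipartite graphs, growth of order $r^{3+\varepsilon}$ is enough \cite{W2}.
Grigor'yan, Huang and Masamune \cite{GHM} showed that cubic growth always implies
completeness. Folz \cite{Folz} proved the analogue of Grigor'yan's integral test
\cite{Gri} for balls in an intrinsic metric; see also \cite{H2,HKS} and the recent
proof by Gu, Hao, Huang and Sun \cite{GHHS}.

These results leave open what happens for trees without symmetry, or for planar
graphs. The usual intrinsic metric shortens every edge at a vertex of large
degree, and such vertices are abundant in these graphs. Is factorial growth
still needed for incompleteness? What happens between trees and complete
bipartite graphs? We answer both questions. We do not know of a formal conjecture
about them in print, and to our knowledge the threshold was unknown even for
trees.

Call a graph \emph{sparse} if any $n$ of its vertices span at most $kn$ edges,
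for some constant $k$. A positive sequence $(M_r)_{r\geq1}$ satisfies the
\emph{Denjoy--Carleman condition} if
\begin{equation}\label{DC}\tag{DC}
\sum_{r=1}^{\infty}\ \sup_{s\geq r}M_s^{-1/s}=+\infty .
\end{equation}
This is the classical criterion for quasi-analyticity of the class of smooth
functions with $|f^{(r)}|\leq C^{r+1}M_r$; see \cite[Section 1.3]{Hor}.

\begin{thmA}
For a positive sequence $(M_r)$ the following are equivalent:
\begin{enumerate}
\item $(M_r)$ satisfies \eqref{DC};
\item every sparse graph with $\#B_r\leq M_r$ for all large $r$ is
stochastically complete;
\item the same holds for every planar graph;
\item the same holds for every tree.
\end{enumerate}
\end{thmA}

Thus growth $(Cr\log r)^r$ forces a planar graph to be complete, while growth
$(r\log^{1+\varepsilon}r)^r$ does not. For $\theta>0$, call a graph
\emph{$\theta$-sparse} if any $n$ of its vertices span at most $kn^{1+\theta}$
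edges, for some constant $k$.

\begin{thmB}
Let $0<\theta\leq1$ and let $(M_r)$ be positive and non-decreasing. Every
$\theta$-sparse graph with $\#B_r\leq M_r$ for all large $r$ is stochastically
complete if and only if
$$\sum_{r=1}^{\infty}\frac{r^{1+\theta}}{M_r^{\theta}}=+\infty .$$
The same equivalence, with $\theta=1/2$, holds for the class of graphs without
cycles of length four.
\end{thmB}

In particular, the borderline growth for graphs without four-cycles is
$r^5\log^2r$.

For the completeness statements we decompose the flow of a resolvent kernel into
paths. Such decompositions are standard for electrical networks
\cite[Chapter 3]{LP}. They were applied to stochastic completeness in
\cite{GHHS}, which is the earlier work closest to ours in method. The new point
is to count the edges inside the level sets of the kernel, so that degrees never
enter the estimates. Incompleteness of our examples is verified with Huang's weak
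Omori--Yau maximum principle \cite{H1}.

Section 1 fixes the setting, and Section 2 constructs a random path to infinity
on an incomplete graph. Sections 3 and 4 derive the two completeness criteria,
for weighted graphs. Section 5 treats the physical Laplacian and contains the
examples which finish the proofs of Theorems A and B. Section 6 lists some
complements and questions.

\section{Foundations}

A weighted graph is a triple $(V,b,\mu)$, where $V$ is countably infinite,
$\mu:V\to(0,\infty)$, and $b:V\times V\to[0,\infty)$ is symmetric and vanishes on
the diagonal. We write $x\sim y$ if $b(x,y)>0$. All our infinite graphs are
connected and locally finite. The Laplacian is
$$\Delta f(x)=\frac1{\mu(x)}\sum_y b(x,y)(f(x)-f(y)).$$
The physical Laplacian is the case $b(x,y)\in\{0,1\}$, $\mu\equiv1$.

Let $P_t$ be the minimal heat semigroup. The graph is stochastically complete if
$P_t1=1$ for all $t>0$. Put $G=\int_0^\infty e^{-t}P_t\,dt$. This operator
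preserves nonnegativity and is symmetric with respect to $\mu$. It satisfies
$G1\leq1$, and $(\Delta+1)Gh=h$ for bounded $h$; see \cite{KL}. We use the
following characterizations. The first is from \cite{KL}, and the second is the
weak Omori--Yau maximum principle of \cite{H1}.

\begin{thm}\label{known}
Each of the following is equivalent to stochastic completeness.
\begin{enumerate}
\item $G1=1$.
\item For every bounded $f\geq0$ and every $\alpha>0$, the supremum of $\Delta f$
over $\{f>\sup f-\alpha\}$ is nonnegative.
\end{enumerate}
\end{thm}

Fix a root $o$. Let $S_r$ and $B_r$ be the sphere and the closed ball of radius
$r$ about $o$ in the graph distance. For $W\subseteq V$ put
$$b(W)=\frac12\sum_{x,y\in W}b(x,y),\qquad
b_r(W)=\sum_{x\in W\cap S_r}\ \sum_{y\in W\cap S_{r+1}}b(x,y).$$
The total weight and the density of the edges between $S_r$ and $S_{r+1}$ are
$$\partial_r=b_r(V),\qquad
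D_r=\max_{\emptyset\neq W\subseteq S_r\cup S_{r+1}}\frac{b_r(W)}{\mu(W)} .$$
Both are positive and finite, and
\begin{equation}\label{bdry}
\partial_r\leq D_r\,\mu(B_{r+1}).
\end{equation}

\begin{defi}
Let $\theta\geq0$. A weighted graph is $\theta$-sparse if there is a constant $k$
such that $b(W)\leq k\mu(W)^{1+\theta}$ for every finite $W\subseteq V$. It is
sparse if this holds with $\theta=0$.
\end{defi}

For the spectral theory of sparse graphs we refer to \cite{BGK}.

\section{A random path to infinity}

Throughout this section $(V,b,\mu)$ is stochastically incomplete. Set
$$g=G\big(1_{\{o\}}/\mu(o)\big),\qquad c=1-G1(o).$$
If $u\geq0$, $\Delta u+u\geq0$ and $u(x)=0$, then $u$ vanishes at all neighbors of
$x$, and hence everywhere. Applying this to $g$ and to $1-G1$, and using Theorem
\ref{known}, we get $g>0$ and $c>0$. By the symmetry of $G$,
\begin{equation}\label{mass}
\sum_x g(x)\mu(x)=G1(o)=1-c .
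\end{equation}

\begin{lem}\label{path}
There is a random infinite path starting at $o$, along which $g$ strictly
decreases, such that for all $x,y\in V$,
$$\PP(\text{the path steps from $x$ to $y$})
\leq c^{-1}b(x,y)\,(g(x)-g(y))_+ .$$
\end{lem}

\begin{proof}
Write $J(x,y)=b(x,y)(g(x)-g(y))_+$. The equation for $g$ says that
$$p(x):=g(x)\mu(x)+\sum_yJ(x,y)=1_{\{o\}}(x)+\sum_yJ(y,x).$$
Start a Markov chain at $o$ which moves from $x$ to $y$ with probability
$Q(x,y)=J(x,y)/p(x)$ and is killed at $x$ with probability $g(x)\mu(x)/p(x)$.
As a row vector, $p=1_{\{o\}}+pQ$. Iteration gives
$p\geq\sum_{n\geq0}1_{\{o\}}Q^n$, so the expected number of visits to $x$ is at
most $p(x)$.

Consequently the chain steps from $x$ to $y$ with probability at most $J(x,y)$.
It is killed at $x$ with probability at most $g(x)\mu(x)$, so by \eqref{mass} it
survives forever with probability at least $c$. Condition on this event.
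\end{proof}

The path never returns to a vertex, so it leaves every ball. For $r\geq0$ let
$(Y_r,Z_r)$ be its first step from $S_r$ to $S_{r+1}$, and put
$$a_r=g(Y_r),\qquad a_r'=g(Z_r),\qquad \delta_r=a_r-a_r' .$$
These steps occur in the order of $r$. Hence
\begin{equation}\label{order}
g(o)\geq a_r>a_r'\geq a_{r+1}>0 .
\end{equation}
Each of these random variables takes finitely many values. By Lemma \ref{path},
every $\varphi\geq0$ on $S_r\times S_{r+1}$ satisfies
\begin{equation}\label{count}
\E\,\frac{\varphi(Y_r,Z_r)}{\delta_r}\leq
\frac1c\sum_{x\in S_r}\sum_{y\in S_{r+1}}b(x,y)\varphi(x,y).
\end{equation}
Taking $\varphi=1$ and using Jensen's inequality, we obtain
\begin{equation}\label{entropy}
L_r:=\E\log\frac1{a_r}\leq\log\E\,\frac1{\delta_r}\leq\log\frac{\partial_r}{c}.
\end{equation}

The next lemma takes the place of a bound on the degrees.

\begin{lem}\label{layer}
For every $h\geq0$ on $V$ and every $r\geq0$,
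$$\sum_{x\in S_r}\sum_{y\in S_{r+1}}b(x,y)\min\{h(x),h(y)\}
\leq D_r\sum_{x\in S_r\cup S_{r+1}}h(x)\mu(x).$$
\end{lem}

\begin{proof}
Let $W_t=\{x\in S_r\cup S_{r+1}:h(x)>t\}$, and integrate the inequality
$b_r(W_t)\leq D_r\mu(W_t)$ over $t>0$.
\end{proof}

\begin{thm}\label{sequence}
If $(V,b,\mu)$ is stochastically incomplete, then there is a strictly increasing
sequence $(w_r)_{r\geq0}$ with $0<w_r\leq\partial_r$ and
$$\sum_{r=0}^{\infty}\frac{w_r}{D_r\,(w_{r+1}-w_r)}<+\infty .$$
\end{thm}

\begin{proof}
Put $w_r=c\exp(L_r)$. This sequence is strictly increasing by \eqref{order}, and
$w_r\leq\partial_r$ by \eqref{entropy}. The function $t\mapsto1/(e^t-1)$ is convex
on $(0,\infty)$. Jensen's inequality for $\log(a_r/a_{r+1})$, followed by
\eqref{order}, gives
$$\frac{w_r}{w_{r+1}-w_r}=\frac1{\exp(L_{r+1}-L_r)-1}
\leq\E\,\frac{a_{r+1}}{a_r-a_{r+1}}\leq\E\,\frac{a_r'}{\delta_r}.$$
Now $a_r'=\min\{g(Y_r),g(Z_r)\}$. By \eqref{count} and Lemma \ref{layer},
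$$\E\,\frac{a_r'}{\delta_r}\leq\frac{D_r}{c}\sum_{x\in S_r\cup S_{r+1}}g(x)\mu(x).$$
Divide by $D_r$ and sum over $r$. By \eqref{mass} the total is at most $2/c$.
\end{proof}

\section{The Denjoy--Carleman criterion}

Condition \eqref{DC} is unaffected by changing finitely many terms, or by
replacing $M_r$ with $k^rM_r$. It also passes to smaller positive sequences. We
first prove a criterion which needs no sparseness.

\begin{thm}\label{general}
If the sequence
$$N_r=\mu(B_r)\,D_0D_1\cdots D_{r-1}$$
satisfies \eqref{DC}, then $(V,b,\mu)$ is stochastically complete.
\end{thm}

\begin{proof}
Suppose that the graph is incomplete, and take $(w_r)$ from Theorem
\ref{sequence}. Define
$$t_1=\frac1{w_0},\qquad t_s=\frac{w_{s-2}}{D_{s-2}\,w_{s-1}}\quad(s\geq2).$$
Then $\sum t_s<\infty$. Since $w_{s-1}\leq\partial_{s-1}$, \eqref{bdry} gives
$$t_1\cdots t_s=\frac1{w_{s-1}D_0\cdots D_{s-2}}\geq\frac1{N_s}.$$
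Let $t_1^*\geq t_2^*\geq\cdots$ be the decreasing rearrangement of $(t_s)$. For
$s\geq r$,
$$N_s^{-1/s}\leq(t_1^*\cdots t_s^*)^{1/s}\leq(t_1^*\cdots t_r^*)^{1/r}.$$
Carleman's inequality \cite[Section 1.3]{Hor} states that
$\sum_r(t_1^*\cdots t_r^*)^{1/r}\leq e\sum_rt_r^*$. Hence $(N_r)$ violates
\eqref{DC}.
\end{proof}

\begin{cor}\label{sparse}
A sparse weighted graph is stochastically complete if $(\mu(B_r))$ satisfies
\eqref{DC}. This is so in each of the following cases:
\begin{enumerate}
\item $\sum_r\mu(B_r)^{-1/r}=+\infty$;
\item $\mu(B_r)\leq(Cr)^r$ for some $C$ and infinitely many $r$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $D_r\leq k$, so $N_r\leq k^r\mu(B_r)$ and Theorem \ref{general} applies.
Case (1) plainly gives \eqref{DC}. The terms of the series in \eqref{DC} are
non-increasing, so they are $o(1/r)$ if the series converges. This is impossible
in case (2).
\end{proof}

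\section{An integral criterion}

When the density may grow like a power of the volume, we obtain a sharp result
by treating each dyadic range of values of $g$ separately.

\begin{thm}\label{power}
Let $(V,b,\mu)$ be $\theta$-sparse with $\theta>0$. If
$$\sum_{r=1}^{\infty}\frac{r^{1+\theta}}{\mu(B_r)^{\theta}}=+\infty,$$
then $(V,b,\mu)$ is stochastically complete.
\end{thm}

\begin{proof}
Suppose that the graph is incomplete, and use the notation of Section 2. Fix an
integer $R\geq1$, and put
$$v=\mu(B_{2R+1}),\qquad m=\sum_{x\in S_R\cup\dots\cup S_{2R}}g(x)\mu(x).$$
Below, $r$ runs over $R\leq r<2R$, and $C$ denotes constants depending only on
$k,\theta,c$ and $g(o)$. We claim that
\begin{equation}\label{annulus}
R\leq C\log(2+v)+C\,(m\,v^{\theta})^{1/(2+\theta)} .
\end{equation}

Call $r$ \emph{steep} if $a_r'\leq a_r/2$. By \eqref{order} there are at most
$\log_2(g(o)/a_{2R})$ steep indices. Since $\partial_{2R}\leq kv^{1+\theta}$,
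\eqref{entropy} shows that their expected number is at most $C\log(2+v)$.

For $t\in\{2^i:i\in\mathbb Z\}$, let $F_{r,t}$ be the event that $r$ is not steep
and $t<a_r\leq2t$. Put
$$u_{r,t}=\E[\delta_r;F_{r,t}],\qquad
n_{r,t}=\mu\{x\in S_r\cup S_{r+1}:g(x)>t/2\}.$$
On $F_{r,t}$, both $Y_r$ and $Z_r$ belong to the set defining $n_{r,t}$. The
Cauchy--Schwarz inequality, \eqref{count} and $\theta$-sparseness give
$$\PP(F_{r,t})^{2+\theta}\leq\PP(F_{r,t})^2
\leq u_{r,t}\,\E[\delta_r^{-1};F_{r,t}]
\leq\frac kc\,u_{r,t}\,n_{r,t}^{1+\theta}.$$
The intervals $(a_r',a_r]$ are disjoint, and on $F_{r,t}$ the $r$-th one lies in
$(0,2t]$. Therefore $\sum_ru_{r,t}\leq2t$. By Markov's inequality,
$\sum_rn_{r,t}\leq2\min\{v,2m/t\}$. H\"older's inequality now yields
$$\sum_r\PP(F_{r,t})\leq
C\,t^{\frac1{2+\theta}}\min\{v,m/t\}^{\frac{1+\theta}{2+\theta}} .$$
The right side is a multiple of $t^{1/(2+\theta)}$ for $t\leq m/v$, and of
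$t^{-\theta/(2+\theta)}$ for $t\geq m/v$. Summing the two geometric series, we find
that the expected number of indices which are not steep is at most
$C(mv^\theta)^{1/(2+\theta)}$. This proves \eqref{annulus}.

It follows that for every $R$,
$$2+v\geq\exp\Big(\frac R{2C}\Big)\qquad\text{or}\qquad
\frac{R^{2+\theta}}{v^{\theta}}\leq(2C)^{2+\theta}m .$$
Take $R=2^j$, $j\geq0$. The quantities $R^{2+\theta}v^{-\theta}$ are clearly summable
over the $j$ for which the first alternative holds. Each vertex lies in at most
two of the annuli, so by \eqref{mass} the values of $m$ add up to at most $2$.
Hence
$$\sum_{j=0}^\infty\frac{2^{j(2+\theta)}}{\mu(B_{2^{j+1}+1})^{\theta}}<+\infty .$$
Up to the factor $8^{2+\theta}$, the $j$-th term dominates the sum of
$r^{1+\theta}\mu(B_r)^{-\theta}$ over $2^{j+2}\leq r<2^{j+3}$. This contradicts the
hypothesis.
\end{proof}

\section{Applications to the physical Laplacian}

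From here on $b(x,y)\in\{0,1\}$ and $\mu\equiv1$, so that $b(W)$ is the number of
edges spanned by $W$.

\subsection{Criteria for stochastic completeness}

Trees satisfy $b(W)\leq\#W$, and planar graphs satisfy $b(W)\leq3\#W$. More
generally, a graph which excludes a fixed finite graph as a minor is sparse
\cite{Mader}. Corollary \ref{sparse} applies to all of these. In particular, the
implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ of Theorem A hold.

A graph on $n$ vertices has $O(n^{1+1/\ell})$ edges if it has no cycle of length
$2\ell$ \cite{BS}, and $O(n^{2-1/s})$ edges if it has no subgraph $K_{s,t}$
\cite{KST}. Thus Theorem \ref{power} gives the sufficiency in both parts of
Theorem B, and also the following.

\begin{cor}\label{forbidden}
A graph is stochastically complete in each of the following cases, the volume
bound being required for large $r$:
\begin{enumerate}
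\item it has no cycle of length $2\ell$, where $\ell\geq2$, and
$\#B_r\leq Cr^{2\ell+1}\log^{\ell}r$;
\item it has no subgraph $K_{s,t}$, where $2\leq s\leq t$, and
$\#B_r\leq Cr\,(r^2\log r)^{s/(s-1)}$.
\end{enumerate}
\end{cor}

\subsection{Incomplete trees}

A graph is \emph{weakly symmetric} if the numbers of neighbors of a vertex
$x\in S_r$ in $S_{r-1}$ and in $S_{r+1}$ depend only on $r$. The next lemma is due
to Wojciechowski \cite{W2}. We recall the short proof from \cite{H1}.

\begin{lem}\label{symmetric}
A weakly symmetric graph with $\sum_r\#B_r/\partial_r<+\infty$ is stochastically
incomplete.
\end{lem}

\begin{proof}
Let $f=\sum_{i<r}\#B_i/\partial_i$ on $S_r$. Then $\Delta f(o)=-1$. For $r\geq1$, a
vertex of $S_r$ has $\partial_{r-1}/\#S_r$ neighbors in $S_{r-1}$ and
$\partial_r/\#S_r$ in $S_{r+1}$. So on $S_r$,
$$\Delta f=\frac{\#B_{r-1}-\#B_r}{\#S_r}=-1 .$$
As $f$ is bounded, condition (2) of Theorem \ref{known} fails.
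\end{proof}

\begin{thm}\label{tree}
If $(M_r)$ violates \eqref{DC}, then there is a stochastically incomplete tree
with $\#B_r\leq M_r$ for all large $r$.
\end{thm}

\begin{proof}
The sequence $\beta_r=\inf_{s\geq r}M_s^{1/s}$ is non-decreasing, and
$\sum1/\beta_r<\infty$. Give each vertex of $S_{r-1}$ exactly
$d_r=\max\{1,\lfloor\beta_r/2\rfloor\}$ children. Once $\beta_r\geq2$,
$$\#B_r\leq(r+1)d_r^{\,r}\leq(2d_r)^r\leq\beta_r^{\,r}\leq M_r .$$
Since $d_r\geq2$ for large $r$, we have $\#B_r\leq C\#S_r$. Hence
$\#B_r/\partial_r\leq C/d_{r+1}$, and Lemma \ref{symmetric} applies.
\end{proof}

This gives $(4)\Rightarrow(1)$ and completes the proof of Theorem A.

\subsection{Incomplete graphs of prescribed density}

Our building blocks are random lifts of complete bipartite graphs, in the sense
of \cite{AL}.

\begin{lem}\label{lift}
For $0<\theta\leq1$ there is $k=k(\theta)$ with the following property. For all
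integers $q,m\geq1$ with $m\geq q^{(1-\theta)/\theta}$, there is a $q$-regular
bipartite graph with $qm$ vertices on each side in which any $w$ vertices span at
most $kw^{1+\theta}$ edges.
\end{lem}

\begin{proof}
Split each side into $q$ groups of size $m$. Join each left group to each right
group by an independent uniform perfect matching. For $\theta=1$ any outcome works
with $k=1$, so let $\theta<1$. With $n=qm$ we have $m\geq n^{1-\theta}$. Take
$k=\max\{4e^2,1/(1-\theta)\}$.

Since $m(m-1)\cdots(m-i+1)\geq(m/e)^i$ for $i\leq m$, any $s$ prescribed pairs are
all edges with probability at most $(e/m)^s$. Let $1\leq w\leq2n$, $z=w/(2n)$ and
$s=\lceil kw^{1+\theta}\rceil$. A given set of $w$ vertices spans at least $s$ edges
with probability at most
$$\binom{w^2}{s}\Big(\frac em\Big)^s\leq\Big(\frac{e^2w^2}{sm}\Big)^s
\leq\Big(\frac{z^{1-\theta}}2\Big)^{s}\leq(2^{-k}z)^w,$$
where we used $s\geq kw$. There are at most $(e/z)^w$ such sets, and
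$\sum_{w\geq1}(2^{-k}e)^w<1$. So some outcome has the required property.
\end{proof}

\begin{thm}\label{examples}
Let $0<\theta\leq1$, and let $(M_r)$ be positive and non-decreasing with
$\sum_rr^{1+\theta}M_r^{-\theta}<+\infty$. Then there is a stochastically incomplete
$\theta$-sparse graph with $\#B_r\leq M_r$ for all large $r$. If $\theta=1/2$, it can
be chosen without cycles of length four.
\end{thm}

\begin{proof}
\emph{Step 1: the sizes of the spheres.} Since $(M_r)$ is monotone, the numbers
$\sigma_j=2^{j(2+\theta)}M_{2^j}^{-\theta}$ are summable. Choose a summable positive
sequence $(\sigma_j')$ with $\sigma_j'/\sigma_j\to\infty$, and set
$$\tau_j=\sum_{i\geq0}2^{-|i-j|}\sigma_i' .$$
Then $(\tau_j)$ is summable, $\tau_j/\sigma_j\to\infty$, and
$1/2\leq\tau_{j+1}/\tau_j\leq2$.

We consider only $j\geq j_0$, with $j_0$ large. Let $q_j$ be the least power of $3$
with $q_j\geq4^j/\tau_j$. Let $m_j$ be the least power of $3$ with
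$m_j\geq q_j^{(1-\theta)/\theta}$, and put $n_j=q_jm_j$. Then
$$4^j\leq q_j\leq q_{j+1}\leq9q_j,\qquad q_j^{1/\theta}\leq n_j\leq3q_j^{1/\theta}.$$
So $\lambda_j=n_{j+1}/n_j$ is an integer not exceeding $\lambda=3\cdot9^{1/\theta}$.
Moreover,
\begin{equation}\label{param}
\sum_j\frac{4^j}{q_j}<+\infty,\qquad 2^jn_j=o(M_{2^j}).
\end{equation}

Take disjoint sets $S_r$ with $S_0=\{o\}$, with $\#S_r=n_{j_0}$ for
$1\leq r<2^{j_0}$, and with $\#S_r=n_j$ for $2^j\leq r<2^{j+1}$. Join $o$ to all of
$S_1$. For $1\leq r<2^{j_0}$, join $S_r$ to $S_{r+1}$ by a perfect matching.

For $r\geq2^{j_0}$ we shall join $S_r$ to $S_{r+1}$ by a bipartite graph $\Gamma_r$
whose degrees are constant on each side. Its degree $d_r$ on the side $S_{r+1}$
will satisfy
\begin{equation}\label{degrees}
d_r\geq\begin{cases}q_j/3,&2^j\leq r\leq2^{j+1}-3,\\
j^22^j,&r=2^{j+1}-2,\ 2^{j+1}-1.\end{cases}
\end{equation}
Any such choice gives a connected, weakly symmetric graph whose spheres are the
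sets $S_r$. For $2^j\leq r<2^{j+1}$ we have $\#B_r\leq2^{j+1}n_j$ and
$\partial_r\geq d_rn_j$. By \eqref{param}, $\#B_r\leq M_r$ for large $r$, and
$$\sum_{r\geq2^{j_0}}\frac{\#B_r}{\partial_r}
\leq\sum_{j\geq j_0}\Big(\frac{6\cdot4^j}{q_j}+\frac4{j^2}\Big)<+\infty .$$
So the graph is incomplete by Lemma \ref{symmetric}.

\emph{Step 2: a $\theta$-sparse choice.} For $2^j\leq r<2^{j+1}$, let $\Gamma_r$ be
the graph of Lemma \ref{lift} with parameters $q_j,m_j$. When $r=2^{j+1}-1$,
replace each vertex on the side $S_{r+1}$ by $\lambda_j$ copies with the same
neighbors. Then $d_r=q_j$, so \eqref{degrees} holds. The edges inside
$B_{2^{j_0}}$ form a tree. Hence for finite $W$,
\begin{align*}
b(W)&\leq\#W+\lambda k\sum_r\big(\#(W\cap S_r)+\#(W\cap S_{r+1})\big)^{1+\theta}\\
&\leq(1+4\lambda k)(\#W)^{1+\theta}.
\end{align*}

\emph{Step 3: a choice without four-cycles.} Let $\theta=1/2$, so that $n_j=q_j^2$
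and $\lambda_j\leq81$. Let $\mathbb F_j$ be the field with $q_j$ elements. Identify
$S_r$ with $\mathbb F_j^2$ for $2^j\leq r<2^{j+1}$. We use the parabola
$P(a)=(a,a^2)$, a classical source of Sidon sets going back to \cite{ET}. It has
the following property:
\begin{equation}\label{sidon}
\text{a nonzero difference $P(a)-P(a')$ determines $(a,a')$.}
\end{equation}
Indeed, it determines $a-a'\neq0$ and then $a+a'$, and the characteristic is odd.

First let $r=2^{j+1}-1$. Choose an additive subgroup $U$ of $\mathbb F_{j+1}$ of
index $\lambda_j$. The groups $\mathbb F_j^2$ and $U\times\mathbb F_{j+1}$ are
elementary abelian of the same order. Fix an additive isomorphism $\iota_j$ from
the first to the second. Choose $A_r\subseteq\mathbb F_{j+1}$ with exactly $j^22^j$
elements in each coset of $U$. This is possible for large $j_0$, and then also
$$\#A_r\leq81j^22^j\leq q_{j+1}/3 .$$
Join $x\in S_r$ to $y\in S_{r+1}$ if $y-\iota_jx\in P(A_r)$. Every $x$ has degree
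$\#A_r$ in $\Gamma_r$, and every $y$ has degree $j^22^j$.

For $2^j\leq r\leq2^{j+1}-2$, join $x\in S_r$ to $y\in S_{r+1}$ if
$y-x\in P(A_r)$, where $A_r\subseteq\mathbb F_j$ is still to be chosen. Then
$\Gamma_r$ is regular of degree $\#A_r$. Put $A_{2^{j_0}-1}=\emptyset$. For
$r=2^j,\dots,2^{j+1}-3$ in turn, take any $A_r$ of size $q_j/3$ disjoint from
$A_{r-1}$.

There remains $r=2^{j+1}-2$. Call a pair of distinct elements
$a,a'\in\mathbb F_j$ \emph{bad} if
$$\iota_j\big(P(a)-P(a')\big)\in P(A_{r+1})-P(A_{r+1}).$$
By \eqref{sidon} there are at most $81^2j^44^j$ bad pairs. They form a graph of
average degree $O(j^4)$ on $\mathbb F_j\setminus A_{r-1}$, a set with at least
$\frac23\,4^j$ elements. By Tur\'an's theorem, a graph with $N$ vertices and average
degree $d$ has an independent set of size at least $N/(d+1)$. So for large $j_0$ we
can choose $A_r\subseteq\mathbb F_j\setminus A_{r-1}$ of size $j^22^j$ containing no
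bad pair. Now \eqref{degrees} holds.

All edges join consecutive spheres, so a four-cycle would have two opposite
vertices in one sphere. It therefore suffices to show that distinct
$y,y'\in S_r$ have at most one common neighbor. This is clear for $r<2^{j_0}$.

Let $r\geq2^{j_0}$. A common neighbor in $S_{r-1}$ gives a representation of $y-y'$
as a difference of elements of $P(A_{r-1})$; for $r=2^{j_0}$ there is no such
neighbor. A common neighbor in $S_{r+1}$ gives a representation of $y-y'$, or of
$\iota_j(y-y')$ if $r=2^{j+1}-1$, as a difference of elements of $P(A_r)$. In either
case the representation determines the neighbor, so by \eqref{sidon} there is at
most one neighbor of each kind.

Both kinds cannot occur together. For $r=2^{j+1}-1$ this is because $A_{r-1}$
contains no bad pair. For all other $r$ it follows from \eqref{sidon}, since
$A_{r-1}$ and $A_r$ are disjoint subsets of the same field. Thus the graph has no
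four-cycle, and in particular it is $\frac12$-sparse.
\end{proof}

This completes the proof of Theorem B.

\section{Further remarks}

(1) In Sections 3 and 4, sparseness was used only to bound $b_r(W)$ for
$W\subseteq S_r\cup S_{r+1}$. The criteria therefore remain valid after arbitrary
edges are added inside the spheres. For example, the conclusion of Corollary
\ref{sparse} holds for the physical Laplacian whenever each vertex has a bounded
number of neighbors closer to the root.

(2) Theorem \ref{general} also covers slowly growing densities. Any $n$ vertices
of a hypercube span at most $\frac12n\log_2n$ edges \cite{Harper}. Hence a connected,
locally finite subgraph of the infinite hypercube with $\#B_r\leq(C\log r)^r$ for
large $r$ has
$$N_r^{1/r}=O(r\log r\log\log r),$$
and is stochastically complete. We do not know the exact condition for this class.

(3) We have shown that Corollary \ref{forbidden} is sharp when the forbidden graph
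is the four-cycle. Let $H$ be a finite bipartite graph, and suppose that the largest
number of edges of an $H$-free graph on $n$ vertices is of order $n^{1+\theta}$,
with $\theta>0$. Is the condition of Theorem B then necessary for the class of
$H$-free graphs? The difficulty is to keep copies of $H$ from appearing across
several consecutive spheres.

\end{document}
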